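\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ra}{\rightarrowtail}
\newcommand{\ta}{\twoheadrightarrow}
\newcommand{\xto}{\xrightarrow}
\newcommand{\ext}[1]{\overset{#1}{\dashrightarrow}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\uB}{\underline{\B}}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
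\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\h}{\mathcal H}
\newcommand{\uH}{\underline{\h}}
\newcommand{\s}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\EE}{\mathbb E}
\newcommand{\STUV}{((\s,\T),(\U,\V))}
\newcommand{\svecv}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\newcommand{\svech}[2]{\left(\begin{smallmatrix}#1&#2\end{smallmatrix}\right)}

\begin{document}

\title{Hearts of twin cotorsion pairs via effaceable functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Nakaoka proved that, on any extriangulated category, the heart of a twin cotorsion pair is semi-abelian, and the heart of a single cotorsion pair is abelian and receives a cohomological functor. We give a short proof of these three statements by comparing the heart with a Serre quotient of a functor category. The comparison functor is cohomological by construction and faithful on the heart. For a single cotorsion pair it is also full on the heart.
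\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Preliminaries}

Cotorsion pairs first appeared in Salce's work on abelian groups \cite{S}. On a triangulated category they include $t$-structures and cluster tilting subcategories, each of which produces an abelian category (\cite{BBD}, \cite{KZ}). Nakaoka \cite{N1} explained both phenomena by attaching an abelian \emph{heart} to every cotorsion pair. A cohomological functor to the heart was constructed in \cite{AN}, and the semi-abelian heart of a \emph{twin} cotorsion pair in \cite{N2}. The counterparts for exact categories are due to Liu (\cite{L1}, \cite{L2}).

Liu and Nakaoka \cite[Theorems 2.32, 3.2, 3.5]{LN} established these results for an arbitrary \emph{extriangulated category} in the sense of \cite{NP}. They work inside the given category and treat semi-abelianness, abelianness and the cohomological property by three separate arguments, which rest on more than twenty auxiliary statements. The purpose of this article is to deduce all three, in the same generality, from one property of one functor.

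The closest earlier work in method is that of Ogawa \cite{O1}. For a single cotorsion pair $(\U,\V)$ on a triangulated category, he identifies the heart with the quotient of the category of finitely presented functors on $\U$ by the effaceable ones; see also \cite{SS} for $t$-structures. We borrow the idea of this quotient, which comes from the Gabriel--Quillen embedding (see \cite[Appendix A]{Ke}). Ogawa's description uses weak kernels in $\U$, and these need not exist in an extriangulated category. Our observation is that it is enough to embed the heart into a larger quotient, without determining the image. Moreover, semi-abelianness needs only faithfulness, which survives for twin cotorsion pairs, as it does in the example studied by Buan and Marsh \cite{BM}. Among other later developments, hearts on triangulated categories are described as localizations in \cite{O2} and extended to $n$-cotorsion pairs in \cite{MNO}. Building on \cite{LN}, semi-abelianness is improved to quasi-abelianness in \cite{LYZ}. We neither use nor reprove these results.

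In section \ref{Section_Twin}, we consider a twin cotorsion pair $\STUV$. The objects that give kernels, cokernels and the functor $H$ to the heart are those of \cite{LN}, but we obtain all their universal properties from one lemma (Lemma \ref{LemCok}). We then define $\Phi(X)$ to be $\EE(-,X)|_{\s}$ modulo effaceable functors. The central step is Proposition \ref{PropKey}, which says that $\Phi$ is faithful on the heart, and fully faithful if $\s=\U$. Since $\Phi$ preserves kernels, the heart is semi-abelian (Theorem \ref{ThmSemi}).

In section \ref{Section_Single}, we assume $\s=\U$. Then $\Phi$ also preserves cokernels, so the heart is abelian (Theorem \ref{ThmAb}), and $\Phi\circ H\cong\Phi$, so $H$ is cohomological (Theorem \ref{ThmCoh}). We thus dispense with the theory of reflection sequences, the analysis of epimorphisms in the heart, the commutation of the two truncation functors, and the successive reductions in \cite[Proposition 2.36]{LN}. The description of the heart in terms of the coheart follows as well (Corollary \ref{CorMod}).

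\bigskip

Throughout, $(\B,\EE,\mathfrak s)$ is an extriangulated category \cite[Definition 2.12]{NP}. Each $\delta\in\EE(C,A)$ is realized by a \emph{conflation} $A\ra B\ta C$, unique up to an isomorphism of the middle term, and $0$ is realized by the split sequence. A conflation together with $\delta$ is an \emph{$\EE$-triangle}, written $A\to B\to C\ext{\delta}$. We write $a_\ast$ for $\EE(C,a)$ and $c^\ast$ for $\EE(c,A)$. The opposite of $\B$ is again extriangulated. An additive functor from $\B$ to an abelian category is \emph{cohomological} if it takes each conflation to a sequence exact at the middle term.

Our proofs rely on the following three standard facts, and on no result of \cite{LN} or \cite{O1}. The first will often be used without reference.

\begin{fact}[{\cite[Propositions 3.3, 3.11]{NP}}]\label{FactExact}
An $\EE$-triangle $A\xto{x}B\xto{y}C\ext{\delta}$ induces, for each $X\in\B$, exact sequences
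\begin{gather*}
\B(C,X)\to\B(B,X)\to\B(A,X)\xto{a\mapsto a_\ast\delta}\EE(C,X)\xto{y^\ast}\EE(B,X)\xto{x^\ast}\EE(A,X),\\
\B(X,A)\to\B(X,B)\to\B(X,C)\xto{c\mapsto c^\ast\delta}\EE(X,A)\xto{x_\ast}\EE(X,B)\xto{y_\ast}\EE(X,C).
\end{gather*}
\end{fact}

\begin{fact}[{\cite[(ET4) and Proposition 3.15]{NP}}]\label{FactNP}
The following statements and their duals hold.
\begin{enumerate}
\item Given a conflation $A\overset{x}{\ra}B\overset{y}{\ta}C$ and an $\EE$-triangle $B\xto{z}D\to E\ext{\delta}$, there are a conflation $A\overset{zx}{\ra}D\ta Z$ and an $\EE$-triangle $C\to Z\to E\ext{y_\ast\delta}$.
\item Given $\EE$-triangles $A_i\xto{x_i}B_i\xto{y_i}C\ext{\delta_i}$ for $i=1,2$, there are $\EE$-triangles
\[ A_1\xto{m_1}Z\xto{e_1}B_2\ext{y_2^\ast\delta_1},\qquad A_2\xto{m_2}Z\xto{e_2}B_1\ext{y_1^\ast\delta_2} \]
with $e_2m_1=x_1$, $e_1m_2=x_2$ and $m_{1\ast}\delta_1+m_{2\ast}\delta_2=0$.
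\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Chapitre III, \S1]{Ga}}]\label{FactSerre}
Let $\mathcal N$ be a Serre subcategory of an abelian category $\mathcal M$. The quotient $\mathcal M/\mathcal N$ is abelian, and the quotient functor $Q$ is exact and has the following properties.
\begin{enumerate}
\item $Q(\varphi)=0$ if and only if the image of $\varphi$ lies in $\mathcal N$.
\item If $N$ has no nonzero subobject in $\mathcal N$, then every morphism $Q(L)\to Q(N)$ has the form $Q(\varphi)Q(\iota)^{-1}$, where $\iota\colon M\hookrightarrow L$ is a subobject with $L/M\in\mathcal N$ and $\varphi\in\mathcal M(M,N)$.
\end{enumerate}
\end{fact}

We also need the usual conflation attached to a push-out, a variant of \cite[Corollary 3.16]{NP}. For completeness we give its proof, following \cite[Proposition 1.20]{LN}.

\begin{lem}\label{LemPO}
Let $A\xto{x}D\xto{y}E\ext{\delta}$ and $B\xto{c}C\to E\ext{f_\ast\delta}$ be $\EE$-triangles, where $f\in\B(A,B)$. Then $A\xto{\svecv{-f}{x}}B\oplus D\xto{\svech{c}{g}}C$ is a conflation for some $g$.
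\end{lem}
\begin{proof}
Apply Fact \ref{FactNP} (2) to $\delta_1=f_\ast\delta$ and $\delta_2=\delta$. Since $y^\ast f_\ast\delta=0$, we may take $Z=B\oplus D$, $m_1=\svecv{1}{0}$ and $e_1=\svech{0}{1}$. The other conflation then consists of $m_2=\svecv{h}{x}$ and $e_2=\svech{c}{g'}$, with $(f+h)_\ast\delta=0$. Write $f+h=bx$, and modify this conflation by the automorphism $\left(\begin{smallmatrix}1&-b\\0&1\end{smallmatrix}\right)$ of $B\oplus D$.
\end{proof}

\section{Twin cotorsion pairs and their hearts}\label{Section_Twin}

\begin{defn}\label{DefCP}
A \emph{cotorsion pair} $(\U,\V)$ consists of two full additive subcategories of $\B$, closed under isomorphisms and direct summands, such that $\EE(\U,\V)=0$ and every $B\in\B$ has conflations
\[ V\ra U\ta B,\qquad B\ra V'\ta U'\qquad(U,U'\in\U,\ V,V'\in\V). \]
A \emph{twin cotorsion pair} $\STUV$ consists of two cotorsion pairs with $\s\subseteq\U$. A \emph{single} cotorsion pair is viewed as the case $(\s,\T)=(\U,\V)$.
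\end{defn}

If $\EE(B,\V)=0$, then the first conflation splits, so $B\in\U$. Likewise $\EE(\U,B)=0$ implies $B\in\V$. Hence both classes of a cotorsion pair are closed under extensions, and a twin cotorsion pair satisfies $\V\subseteq\T$. From now on we fix a twin cotorsion pair $\STUV$.

\begin{defn}\label{DefHeart}
Put $\W=\T\cap\U$. The full subcategories $\B^+$ and $\B^-$ consist, respectively, of the objects $Y$ and $X$ that have conflations
\[ V\ra W\ta Y,\qquad X\ra W'\ta S\qquad(V\in\V,\ W,W'\in\W,\ S\in\s). \]
Put $\h=\B^+\cap\B^-$. Let $\pi\colon\B\to\uB$ be the quotient by the ideal of morphisms factoring through $\W$. Images under $\pi$ are underlined. The additive category $\uH$ is the \emph{heart}.
\end{defn}

The pair $((\V,\U),(\T,\s))$ is a twin cotorsion pair on $\B^{\op}$, for which $\B^+$ and $\B^-$ are interchanged and the heart is $\uH^{\op}$. This is what we mean by duality.

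\begin{lem}\label{LemBasic}
The following statements and their duals hold.
\begin{enumerate}
\item $\U\subseteq\B^-$.
\item If $V\ra W\overset{w}{\ta}Y$ is as in Definition \ref{DefHeart}, then every morphism from an object of $\U$ to $Y$ factors through $w$. In particular $\uB(\U,\B^+)=0$.
\item If $B\overset{c}{\ra}C\ta S$ is a conflation with $B\in\B^-$ and $S\in\s$, then $C\in\B^-$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In a conflation $U\ra T\ta S$ with $U\in\U$, $T\in\T$, $S\in\s$, we have $T\in\W$, since $\U$ is closed under extensions.

(2) This follows from $\EE(\U,V)=0$.

(3) Choose $C\overset{t}{\ra}T\ta S'$ with $T\in\T$, $S'\in\s$, and let $V\in\V$. Both maps
\[ \EE(T,V)\xto{t^\ast}\EE(C,V)\xto{c^\ast}\EE(B,V) \]
are injective, since $\EE(\s,V)=0$. Their composite is zero, since $tc$ factors through $\W$ by the dual of (2). Thus $\EE(T,\V)=0$, and $T\in\W$.
\end{proof}

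\subsection{Cokernels and adjoints}

\begin{defn}\label{DefCf}
Let $f\in\B(A,B)$. If $A\in\B^-$, choose $A\xto{w}W\to S\ext{\delta}$ with $W\in\W$, $S\in\s$. Realizing $f_\ast\delta$ and applying Lemma \ref{LemPO}, we obtain conflations
\begin{equation}\label{ConfC}
B\xto{c_f}C_f\to S,\qquad A\xto{\svecv{-f}{w}}B\oplus W\xto{\svech{c_f}{\ast}}C_f.
\end{equation}
Dually, if $B\in\B^+$, we obtain conflations with $V\in\V$ and $W'\in\W$
\begin{equation}\label{ConfK}
V\to K_f\xto{k_f}A,\qquad K_f\xto{\svecv{k_f}{\ast}}A\oplus W'\xto{\svech{-f}{\ast}}B.
\end{equation}
\end{defn}

The next statement also appears as \cite[Lemma 2.23 (2)]{LN}. Here it comes first, and the adjoints are deduced from it.

\begin{lem}\label{LemCok}
For $f\in\B(A,B)$ with $A\in\B^-$, and for $Y\in\B^+$, the sequence
\[ 0\to\uB(C_f,Y)\xto{-\circ\underline{c_f}}\uB(B,Y)\xto{-\circ\underline f}\uB(A,Y) \]
is exact.
\end{lem}
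\begin{proof}
Choose $V\overset{v}{\ra}W_Y\ta Y$ with $V\in\V$, $W_Y\in\W$. By Lemma \ref{LemBasic} (2), $\uB(X,Y)$ is the cokernel of $\B(X,W_Y)\to\B(X,Y)$. Hence, naturally in $X\in\B$,
\[ \uB(X,Y)\cong\Ker\big(v_\ast\colon\EE(X,V)\to\EE(X,W_Y)\big). \]
Since $\EE(S,\T)=0$, every morphism from $A$ to an object of $\T$ factors through $w$, hence through $\svecv{-f}{w}$. As $V,W_Y\in\T$, the second conflation in \eqref{ConfC} gives a commutative diagram with exact rows
\[ \xymatrix@R=16pt{
0\ar[r]&\EE(C_f,V)\ar[r]\ar[d]^{v_\ast}&\EE(B\oplus W,V)\ar[r]\ar[d]^{v_\ast}&\EE(A,V)\ar[d]^{v_\ast}\\
0\ar[r]&\EE(C_f,W_Y)\ar[r]&\EE(B\oplus W,W_Y)\ar[r]&\EE(A,W_Y).
} \]
Take the kernels of the vertical maps, and note that $W\cong0$ in $\uB$.
\end{proof}

\begin{defn}\label{DefPlus}
For $B\in\B$, choose $V\ra U\overset{u}{\ta}B$ with $U\in\U$, $V\in\V$. By Lemma \ref{LemBasic} (1), there is $U\to W\to S\ext{\delta}$ with $W\in\W$, $S\in\s$. Fact \ref{FactNP} (1) gives
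\[ V\ra W\ta B^+\qquad\text{and}\qquad B\xto{p_B}B^+\to S\ext{u_\ast\delta}. \]
Thus $B^+\in\B^+$, and $p_B$ is the morphism $c_u\colon B\to C_u$ of Definition \ref{DefCf}. Dually, a conflation $B\overset{t}{\ra}T\ta S'$ with $T\in\T$, $S'\in\s$ gives $B^-=K_t\in\B^-$ and $m_B=k_t\colon B^-\to B$.
\end{defn}

\begin{prop}\label{PropPreab}
\begin{enumerate}
\item $B\mapsto B^+$ defines a left adjoint $\sigma^+$ of the inclusion $\uB^+\hookrightarrow\uB$, with unit $\underline{p_B}$. Dually, $B\mapsto B^-$ defines a right adjoint $\sigma^-$ of $\uB^-\hookrightarrow\uB$, with counit $\underline{m_B}$.
\item $\sigma^+(\uB^-)\subseteq\uH$ and $\sigma^-(\uB^+)\subseteq\uH$.
\item Every $\underline f\in\uH(A,B)$ has a kernel and a cokernel in $\uH$, given by the composites
\[ (K_f)^-\to K_f\to A\qquad\text{and}\qquad B\to C_f\to(C_f)^+. \]
\end{enumerate}
\end{prop}
\begin{proof}
By duality it suffices to treat $\sigma^+$ and cokernels. For $Y\in\B^+$ we have $\uB(U,Y)=0$, so Lemma \ref{LemCok} applied to $u$ shows that $-\circ\underline{p_B}\colon\uB(B^+,Y)\to\uB(B,Y)$ is bijective. This is (1). Lemma \ref{LemBasic} (3) gives (2). In (3) it also gives $C_f\in\B^-$, whence $(C_f)^+\in\h$. The universal property of the cokernel follows from (1) and Lemma \ref{LemCok}.
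\end{proof}

\begin{defn}
The \emph{associated functor} is $H=\sigma^-\circ\sigma^+\circ\pi\colon\B\to\uH$. This is the functor of \cite[Definition 2.34]{LN}. Its restriction to $\h$ is isomorphic to that of $\pi$.
\end{defn}

\subsection{The comparison functor}

An additive functor on $\B$ that vanishes on $\W$ induces functors on $\uB$ and $\uH$, which we denote by the same letter.

\begin{lem}\label{LemG}
Let $G$ be a cohomological functor on $\B$ with $G(\s)=G(\T)=0$.
\begin{enumerate}
\item On $\uH$, the functor $G$ preserves kernels and takes cokernel morphisms to epimorphisms.
\item If $\s=\U$, then $G$ also preserves cokernels in $\uH$, and $G\circ H\cong G$.
\end{enumerate}
\end{lem}
\begin{proof}
As $G$ vanishes on $\s$, $\W$ and $\V$, the conflations \eqref{ConfC} and \eqref{ConfK} give exact sequences
\[ GA\xto{Gf}GB\to GC_f\to0,\qquad 0\to GK_f\to GA\xto{Gf}GB, \]
for $A\in\B^-$ and for $B\in\B^+$ respectively. Take for $f$ the morphisms $u$ and $t$ of Definition \ref{DefPlus}. We find that, for every $B\in\B$, the morphism $G(m_B)$ is invertible, while $G(p_B)$ is an epimorphism, invertible if $\s=\U$. The assertions on kernels and cokernels now follow from Proposition \ref{PropPreab} (3). If $\s=\U$, then $G$ inverts the morphisms $B\to B^+\leftarrow(B^+)^-=H(B)$ of $\uB$, which are natural in $B$.
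\end{proof}

We construct one such functor. So that a functor category can be formed, \emph{we assume from now on that $\B$ is essentially small}. This is no restriction: one may enlarge the universe, or use Remark \ref{RemSize} below.

\begin{defn}
A \emph{cover} is a morphism $q$ occurring in a conflation $S_2\ra S_1\overset{q}{\ta}S_0$ with all three terms in $\s$. Let $\Mod\s$ be the abelian category of additive functors $\s^{\op}\to\mathit{Ab}$. We call $M\in\Mod\s$ \emph{effaceable} if, for every $S\in\s$ and $x\in M(S)$, some cover $q\colon S'\to S$ satisfies $M(q)(x)=0$. These functors form a full subcategory $\Eff\s$.
\end{defn}

\begin{lem}\label{LemCover}
\begin{enumerate}
\item $\Eff\s$ is a Serre subcategory of $\Mod\s$.
\item $\EE(-,S)|_{\s}$ is effaceable for every $S\in\s$.
\item For a cover $q\colon S_1\to S_0$ and a morphism $r\colon R\to S_0$ in $\s$, there are a cover $q'\colon R'\to R$ and a morphism $r'\colon R'\to S_1$ with $rq'=qr'$.
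\end{enumerate}
\end{lem}
\begin{proof}
(1) Identities are covers. So are composites of covers, by the dual of Fact \ref{FactNP} (1), because $\s$ is closed under extensions. Subobjects and quotients of effaceable functors are clearly effaceable. If $M'\subseteq M$ and $M/M'$ are effaceable, then one cover moves a given element of $M$ into $M'$, and a second one kills it.

(2) Realize $\theta\in\EE(R,S)$, where $R\in\s$, by $S\ra R'\overset{q'}{\ta}R$. Then $q'$ is a cover and $q'^\ast\theta=0$.

(3) Let $S_2\to S_1\xto{q}S_0\ext{\theta}$ be an $\EE$-triangle in $\s$. By (2), some cover $q'$ satisfies $q'^\ast r^\ast\theta=0$. Then $rq'$ factors through $q$.
\end{proof}

\begin{defn}
Put $\A=\Mod\s/\Eff\s$ and $FX=\EE(-,X)|_{\s}$. We define $\Phi$ as the composite
\[ \Phi\colon\B\xto{F}\Mod\s\xto{Q}\A. \]
\end{defn}

The functor $\Phi$ is cohomological, because $F$ is so by Fact \ref{FactExact} and $Q$ is exact. It vanishes on $\T$ because $F$ does, and on $\s$ by Lemma \ref{LemCover} (2). Thus Lemma \ref{LemG} applies to $\Phi$.

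\begin{prop}\label{PropKey}
For $X\in\B^-$ and $Y\in\B^+$, the map
\[ \Phi\colon\uB(X,Y)\to\A(\Phi X,\Phi Y) \]
is injective. If $\s=\U$, it is bijective.
\end{prop}
\begin{proof}
Let $S_2\xto{i}S_1\xto{q}S_0\ext{\theta}$ be any $\EE$-triangle in $\s$. Every $a\colon S_2\to Y$ factors through $\W$ by Lemma \ref{LemBasic} (2), and $\EE(S_0,\W)=0$, so $a_\ast\theta=0$. Hence
\begin{equation}\label{LeftExact}
0\to\EE(S_0,Y)\xto{q^\ast}\EE(S_1,Y)\xto{i^\ast}\EE(S_2,Y)
\end{equation}
is exact. In particular, $FY$ has no nonzero effaceable subfunctor. Now fix an $\EE$-triangle
\[ X\to W\xto{s}S\ext{\delta}\qquad(W\in\W,\ S\in\s). \]

\emph{Injectivity.} If $f\in\B(X,Y)$ satisfies $\Phi f=0$, then the image of $Ff$ is effaceable, hence zero. Thus $f_\ast\delta=0$, and $f$ factors through $W$.

\emph{Surjectivity.} Assume $\s=\U$. By Fact \ref{FactSerre} (2), a morphism $\alpha\colon\Phi X\to\Phi Y$ is represented by some $\varphi\colon M\to FY$, where $M\subseteq FX$ and $FX/M$ is effaceable. Choose a conflation $S_2\overset{i}{\ra}S_1\overset{q}{\ta}S$ in $\s$ with $q^\ast\delta\in M(S_1)$. Since $i^\ast\varphi(q^\ast\delta)=\varphi((qi)^\ast\delta)=0$, the sequence \eqref{LeftExact} provides $\varepsilon\in\EE(S,Y)$ with $\varphi(q^\ast\delta)=q^\ast\varepsilon$. We claim that
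\begin{equation}\label{Claim}
\varphi(r^\ast\delta)=r^\ast\varepsilon\quad\text{for every $r\colon R\to S$ in $\s$ with $r^\ast\delta\in M(R)$.}
\end{equation}
Indeed, with $rq'=qr'$ as in Lemma \ref{LemCover} (3), we have
\[ q'^\ast\varphi(r^\ast\delta)=\varphi(r'^\ast q^\ast\delta)=r'^\ast q^\ast\varepsilon=q'^\ast r^\ast\varepsilon, \]
and $q'^\ast$ is injective by \eqref{LeftExact}.

Since $W\in\U=\s$ and $s^\ast\delta=0$, we may take $r=s$ in \eqref{Claim}. This gives $s^\ast\varepsilon=0$, so $\varepsilon=f_\ast\delta$ for some $f\in\B(X,Y)$. For $R\in\s$, every element of $\EE(R,X)$ has the form $r^\ast\delta$, because $\EE(R,W)=0$. Therefore \eqref{Claim} says that $\varphi$ is the restriction of $Ff$ to $M$, and $\alpha=\Phi f$.
\end{proof}

\subsection{The heart is semi-abelian}

\begin{defn}
An additive category with kernels and cokernels is \emph{semi-abelian} if every pull-back of a cokernel morphism is an epimorphism, and every push-out of a kernel morphism is a monomorphism.
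\end{defn}

\begin{thm}\label{ThmSemi}
The heart of a twin cotorsion pair on an extriangulated category is semi-abelian.
\end{thm}
\begin{proof}
Kernels and cokernels exist by Proposition \ref{PropPreab}. Let $\mathbf a$ be a pull-back in $\uH$ of a cokernel morphism $\mathbf d$. By Lemma \ref{LemG} (1), $\Phi\mathbf d$ is an epimorphism, and the additive functor $\Phi\colon\uH\to\A$ preserves kernels, hence pull-backs. As $\A$ is abelian, $\Phi\mathbf a$ is an epimorphism. Then so is $\mathbf a$, since $\Phi$ is faithful on $\uH$ by Proposition \ref{PropKey}. The condition on push-outs follows by applying this to $\B^{\op}$.
\end{proof}

\section{Single cotorsion pairs and their hearts}\label{Section_Single}

In this section $(\s,\T)=(\U,\V)$, so that $\W=\U\cap\V$.

\subsection{The heart is abelian and the associated functor is cohomological}

\begin{thm}\label{ThmAb}
The heart of a cotorsion pair on an extriangulated category is abelian.
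\end{thm}
\begin{proof}
The functor $\Phi\colon\uH\to\A$ preserves kernels and cokernels by Lemma \ref{LemG}. For any morphism $\mathbf f$ of $\uH$, it therefore takes the canonical morphism $\operatorname{Coim}\mathbf f\to\operatorname{Im}\mathbf f$ to that of $\Phi\mathbf f$, which is invertible. Being fully faithful by Proposition \ref{PropKey}, it reflects isomorphisms.
\end{proof}

\begin{thm}\label{ThmCoh}
The functor $H\colon\B\to\uH$ associated to a cotorsion pair $(\U,\V)$ is cohomological, and vanishes on $\U$ and $\V$.
\end{thm}
\begin{proof}
By Lemma \ref{LemG} (2) we have $\Phi\circ H\cong\Phi$, so $\Phi\circ H$ has these properties. The functor $\Phi\colon\uH\to\A$ is exact and faithful, and hence reflects exact sequences and zero objects.
\end{proof}

\begin{rem}\label{RemSize}
The three theorems reduce to the essentially small case without the use of universes. Start from any set of objects containing $0$. Adjoin the middle term of one realization of each extension between its members. For each member, adjoin also the terms of one choice of the conflations in Definition \ref{DefCP} (for both pairs) and, when they exist, of those in Definition \ref{DefHeart}. Repeating this countably many times and closing under isomorphisms, we get an essentially small extension-closed subcategory $\B_0$. It is extriangulated \cite[Remark 2.18]{NP}, and the twin cotorsion pair restricts to it. Its heart is a full subcategory of $\uH$ by Lemma \ref{LemBasic} (2). The inclusion respects kernels, cokernels and $H$ by Proposition \ref{PropPreab}, which was proved without any smallness assumption. Each instance of the theorems is a statement about these constructions applied to a finite diagram, so it can be checked in a suitable $\B_0$.
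\end{rem}

\subsection{Functors over the coheart}

As an application we recover \cite[Proposition 4.15]{LN}. Let $\K$ consist of the direct summands of middle terms of conflations $U\ra K\ta V$ with $U\in\U$, $V\in\V$. The \emph{coheart} is $\C=\{X\mid\EE(X,\K)=0\}$. It contains $\mathcal P=\{P\mid\EE(P,\B)=0\}$, and $\B$ has \emph{enough projectives} if every $B\in\B$ has a conflation $B'\ra P\ta B$ with $P\in\mathcal P$. We write $\mod(\C/\mathcal P)$ for the category of finitely presented contravariant functors on $\C/\mathcal P$. The second half of the following proof is the familiar argument for rigid subcategories (compare \cite{DL}).

\begin{cor}\label{CorMod}
If $\B$ has enough projectives and $(\C,\K)$ is a cotorsion pair, then $\uH\simeq\mod(\C/\mathcal P)$.
\end{cor}
\begin{proof}
Let $H'\colon\B\to\uH'$ be associated to $(\C,\K)$. By Theorem \ref{ThmCoh}, both $H$ and $H'$ vanish on $\K$, which contains $\V$ and $\U\supseteq\C$. Lemma \ref{LemG} (2) gives $H'\circ H\cong H'$ and $H\circ H'\cong H$. Thus $H'$ and $H$ induce mutually quasi-inverse equivalences between $\uH$ and $\uH'$.

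Since $\EE(\C,\C)=0$, covers in $\C$ split and $\Eff\C=0$. So for $(\C,\K)$ no quotient has to be formed, and $\Phi=F$. By Proposition \ref{PropKey} and Lemma \ref{LemG} (2), $\uH'$ is equivalent to the essential image of $F\colon\B\to\Mod\C$. For a conflation $X\ra C_1\ta C_0$ with $C_0,C_1\in\C$, the sequence
\[ (\C/\mathcal P)(-,C_1)\to(\C/\mathcal P)(-,C_0)\to FX\to0 \]
is exact, since $\EE(\C,C_1)=0$ and $\EE(\mathcal P,X)=0$. Every $X\in\h'$ has such a conflation. Conversely, given any $g\colon C_1\to C_0$ in $\C$, choose $P\ta C_0$ with $P\in\mathcal P$. The dual of Lemma \ref{LemPO} gives a conflation $X\ra C_1\oplus P\ta C_0$ for which $FX$ is the functor presented by $g$. Hence the essential image is $\mod(\C/\mathcal P)$.
\end{proof}

\end{document}
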